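\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}

\title{Quartic polynomials and sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of two squares, Ch\^atelet surfaces, Integral points, Sieve methods}

\begin{document}

\begin{abstract}
We study the values of a quartic polynomial $P(x)=ax^4+bx^3+cx^2+dx+e$ that are sums of two squares. Suppose that $a>0$ and that every prime factor of $a$ is $1 \bmod 4$. We show that if $b$ is even and $d$ is odd, then $P(n)$ is a sum of two squares for infinitely many integers $n$, in every residue class $n_0 \bmod q$ with $q$ odd and coprime to $P(n_0)$. We also show that for arbitrary $b,c,d,e$ with $P$ separable, the equation $x^2+y^2=P(t)$ has infinitely many solutions in $\Z[1/2]$ with $4t\in\Z$. Both results follow from an unconditional local-to-global criterion for integral points on affine Ch\^atelet surfaces.
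\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Fermat and Euler, a positive integer belongs to the set
\[\E=\{x^2+y^2 : x,y\in\Z\}\]
exactly when each prime $p\equiv 3 \bmod 4$ occurs in it with even exponent. Together with Dirichlet's theorem, this shows that a linear polynomial takes infinitely many values in $\E$ unless a congruence prevents it. For quadratic polynomials the question is governed by the theory of ternary quadratic forms, and Friedlander and Iwaniec \cite{FI} used the half-dimensional sieve to obtain lower bounds of the correct order for the number of such values.

Much less is known in higher degree. Iyer \cite{Iyer} treated a class of monic cubic polynomials by means of polynomial identities. For a quartic
\[P(x)=ax^4+bx^3+cx^2+dx+e\in\Z[x],\]
one is asking for integral points on the affine Ch\^atelet surface
\begin{equation}\label{eq:surface}
x^2+y^2=P(t).
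\end{equation}
The rational points of \eqref{eq:surface} are well understood by work of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}. For integral points, Gundlach \cite{Gundlach} and Mitankin \cite{Mitankin} proved local-to-global theorems for surfaces of this shape under Schinzel's hypothesis, and Berg \cite{Berg} found counterexamples to the integral Hasse principle with $a=-1$. Skorobogatov and Sofos \cite{SS} and Browning, Sofos and Ter\"av\"ainen \cite{BST} proved unconditional results for random polynomials, which do not apply to any specified $P$.

The closest earlier work is that of Grechuk and Agbanwa \cite{GA}. They produce infinitely many integer solutions of \eqref{eq:surface} for many cubic and quartic $P$, starting from an integer point on an auxiliary conic. That starting point has to be found separately for each polynomial.

Here we obtain integral points on \eqref{eq:surface} from local conditions alone, with no unproved hypothesis.

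\begin{theorem}\label{thm:main}
Let $P(x)=ax^4+bx^3+cx^2+dx+e\in\Z[x]$ have no repeated root. Suppose that $a>0$, that every prime factor of $a$ is $1\bmod 4$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $b$ is even and $d$ is odd;
\item $b$ is odd, $P(d)\equiv 1\bmod 4$, and $P$ is irreducible over $\Q$;
\item $4\mid b$, $16\mid c$, $32\mid d$ and $32\mid e$.
\end{enumerate}
Let $q\ge1$ be odd and let $n_0$ be an integer with $\gcd(P(n_0),q)=1$. Then $P(n)$ is a sum of two squares for infinitely many integers $n\equiv n_0\bmod q$.
\end{theorem}

For fixed $a$, the congruences in (i) and (ii) cover three eighths of the classes of $(b,c,d,e)$ modulo $4$. The three alternatives are needed only at the prime $2$, and they disappear if we allow a bounded power of $2$ in the denominator.

\begin{theorem}\label{thm:half}
Let $P\in\Z[x]$ be any quartic with no repeated root whose leading coefficient is positive and has only prime factors $1\bmod 4$. Let $q\ge 1$ be odd and let $\gcd(P(n_0),q)=1$. Then there are infinitely many $t\in\frac14\Z$ with $t\equiv n_0\bmod q$ for which \eqref{eq:surface} has a solution $x,y\in\frac1{16}\Z$.
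\end{theorem}

Both theorems are special cases of a general criterion. Put $F(X,Z)=Z^4P(X/Z)$, and let $p$ be a prime. We say that $t\in\Z_p$ is \emph{reachable from} $r\in\PP^1(\Q_p)$ if there is an identity of binary forms over $\Q_p$,
\begin{equation}\label{eq:identity}
\kappa F=C^2+R^2Q,
\end{equation}
in which $\kappa\in\Q_p^\times$, $R$ is a nonzero linear form vanishing at $r$, the forms $C$ and $Q$ are quadratic, and both $Q(1,0)$ and $Q(t,1)$ are nonzero squares in $\Q_p$. We call $t$ \emph{reachable} if it is reachable from some $r$.

\begin{theorem}\label{thm:criterion}
Let $P\in\Z[x]$ be a quartic with no repeated root whose leading coefficient $a$ is a sum of two squares. For each prime $p$, let $\U_p\subseteq\Z_p$ be an open set containing a reachable point, with $\U_p=\Z_p$ for all but finitely many $p$. If $P$ is reducible over $\Q$, assume also that for each $p\not\equiv1\bmod 4$ the set $\U_p$ contains a point reachable from $\infty$. Then there are infinitely many integers $n$ such that $P(n)\in\E$ and $n\in\U_p$ for all $p$.
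\end{theorem}

The identity \eqref{eq:identity} is the classical completion of the square in a quartic, and a tangent construction of this kind also underlies \cite{GA}. As in Hooley's work \cite{Hooley} on triples of sums of two squares, the purpose of the identity is to make a norm condition hold automatically: $\kappa P(t)$ is a sum of two squares at every point of the conic $y^2=Q(t,1)$. The difficulty is that a conic which has integral points locally need not have one globally. We overcome it with the following statement.

\begin{proposition}\label{prop:key}
Let $P\in\Z[x]$ be a quartic with no repeated root and with leading coefficient $a\in\E$. Let $r\in\Q$ be such that $P(r)$ is a sum of two rational squares, $aP(r)$ is not the square of a rational number, and $P'(r)\neq0$. For each prime $p$, let $\U_p\subseteq\Z_p$ be an open set containing a point reachable from $r$, with $\U_p=\Z_p$ for all but finitely many $p$. Then there is an integer $n$ such that $P(n)\in\E$ and $n\in\U_p$ for all $p$.
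\end{proposition}

To prove it we parametrize solutions of \eqref{eq:surface} by a rational number $\alpha$ and an element $\rho$ of a real quadratic field. Away from a fixed set of primes, the solution is integral as soon as
\[\alpha\equiv B(\rho)\bmod N(\rho)\qquad\text{and}\qquad H(\rho)\equiv0\bmod\alpha,\]
where $B$ and $H$ are certain binary forms and $N$ is the norm. Each variable supplies the modulus for the other, so they cannot simply be chosen in turn. We first make $N(\rho)$ essentially a prime $\ell$ for which five fixed primes generate $\F_\ell^\times$, using the argument of Gupta and Murty \cite{GM} on Artin's conjecture. The first congruence can then be solved with $\alpha$ composed of fixed primes. Finally we multiply $\rho$ by a unit that is $1\bmod\ell$. This preserves the first congruence, and the unit can be chosen so that the second holds.

These results do not settle the integral Hasse principle for every surface \eqref{eq:surface}. We need $a\in\E$, and reachability is only a sufficient local condition. For example, Theorem \ref{thm:main} omits the case where $b$ is odd and $P(d)\equiv3\bmod4$. It would be interesting to remove these restrictions, and to obtain a good lower bound for the number of solutions, since the integers we construct are very large.

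\section{Local conditions: proofs of Theorems \ref{thm:main} and \ref{thm:half}}

\subsection{Notation}
Throughout, $P$ has no repeated root and $a\in\E$. We write $\E(\Q)$ and $\E(\Q_p)$ for the multiplicative groups of nonzero sums of two squares in $\Q$ and $\Q_p$. An integer that is a sum of two rational squares lies in $\E$. We identify $t$ with $(t:1)\in\PP^1$ and $\infty$ with $(1:0)$, and $v_p$ denotes the $p$-adic valuation.

\subsection{Completing the square}
We first describe all identities \eqref{eq:identity}, over $\Q$ or over $\Q_p$. Given $R$, choose a linear form $T$ independent of $R$ and write
\[F=F_0T^4+F_1T^3R+F_2T^2R^2+F_3TR^3+F_4R^4.\]
If $F_0\ne0$, put $f_j=F_j/F_0$. For each scalar $\lambda$ we then have
\begin{equation}\label{eq:pencil}
F/F_0=C_\lambda^2+R^2Q_\lambda,
\end{equation}
where
\begin{align*}
C_\lambda&=T^2+\tfrac12f_1TR+\lambda R^2,\\
Q_\lambda&=\left(f_2-\tfrac14f_1^2-2\lambda\right)T^2+(f_3-f_1\lambda)TR+(f_4-\lambda^2)R^2.
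\end{align*}
Conversely, suppose that \eqref{eq:identity} holds with $C=c_0T^2+c_1TR+c_2R^2$. Then $\kappa F_0=c_0^2$ and $\kappa F_1=2c_0c_1$. Since $R^2\nmid F$, we have $c_0\neq0$ and $F_0\ne0$. Hence $C=c_0C_\lambda$ and $Q=c_0^2Q_\lambda$ with $\lambda=c_2/c_0$. It follows that $t$ is reachable from $r$ if and only if $F_0\neq 0$ and, for some $\lambda\in\Q_p$, both $Q_\lambda(1,0)$ and $Q_\lambda(t,1)$ are nonzero squares.

For fixed $T$ and $\lambda$ the coefficients of $Q_\lambda$ depend continuously on $R$. The set of $r\in\PP^1(\Q_p)$ from which a given $t$ is reachable is therefore open.

Two choices of coordinates will be used repeatedly. For $r=\infty$ we take $R=Z$ and $T=X$, so that $(f_1,f_2,f_3,f_4)=(b,c,d,e)/a$ and
\begin{equation}\label{eq:infty}
Q_\lambda(t,1)=\left(f_2-\tfrac14f_1^2-2\lambda\right)t^2+(f_3-f_1\lambda)t+(f_4-\lambda^2).
\end{equation}
For finite $r$ we take $R=X-rZ$ and $T=Z$. Then $F_j=P^{(j)}(r)/j!$, in particular $f_4=a/P(r)$, and
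\begin{equation}\label{eq:finite}
Q_\lambda(r+z,1)=(f_4-\lambda^2)z^2+(f_3-f_1\lambda)z+\left(f_2-\tfrac14f_1^2-2\lambda\right).
\end{equation}
In both formulas the coefficient of the quadratic term is $Q_\lambda(1,0)$. In particular, if some point is reachable from $r\in\Q_p$, then $f_4\in\E(\Q_p)$, and so $P(r)\in\E(\Q_p)$.

\subsection{Reachable points}

\begin{lemma}\label{lem:odd}
Let $p$ be an odd prime.
\begin{enumerate}[(a)]
\item If $p\equiv1\bmod4$, $r\in\Q_p$ and $P(r)\ne0$, then every $t\in\Z_p$ with $t\ne r$ is reachable from $r$.
\item If $u,v\in\Z_p$ and $p\nmid aF(u,v)$, then some $t\in\Z_p$ is reachable from $(u:v)$.
\item If $p\equiv3\bmod4$, $t\in\Z_p$ and $p\nmid aP(t)$, then $t$ is reachable from $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $|\lambda|_p\to\infty$, formula \eqref{eq:finite} gives $Q_\lambda(1,0)/\lambda^2\to-1$ and $Q_\lambda(t,1)/\lambda^2\to-(t-r)^2$. Both limits are nonzero squares, and the nonzero squares form an open set.

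(b) Take $R=vX-uZ$, and choose $T$ over $\Z_p$ with $T(u,v)=1$. Then $T,R$ is a basis for the linear forms over $\Z_p$ and $F_0=F(u,v)$ is a unit, so all $f_j$ lie in $\Z_p$.

We claim that $Q_\lambda(1,0)=\mu^2$ for some $\lambda\in\Z_p$ and $\mu\in\Z_p^\times$. If $p\mid v$, then $T(1,0)$ is a unit and
\[Q_\lambda(1,0)\equiv\left(f_2-\tfrac14f_1^2-2\lambda\right)T(1,0)^2\bmod p,\]
which is $1\bmod p$ for a suitable $\lambda$. If $p\nmid v$, write the unit $a/F_0$ as $x^2+y^2$ with $x\in\Z_p$ and $y\in\Z_p^\times$, and choose $\lambda\in\Z_p$ with $C_\lambda(1,0)=x$. Then \eqref{eq:pencil} gives $Q_\lambda(1,0)=(y/v)^2$. This proves the claim.

Now $Q_\lambda(t,1)=(\mu t+\beta)^2-\delta$ with $\beta,\delta\in\Z_p$. Take a unit $w$ with $w^2\ne\delta$, and choose $t\in\Z_p$ with $\mu t+\beta=\frac12(w+\delta/w)$. Then $Q_\lambda(t,1)=\frac14(w-\delta/w)^2\ne0$.

(c) We use \eqref{eq:infty}. For $\mu\in\Z_p$, choose $\lambda$ so that $Q_\lambda(1,0)=\mu^2$. Then $C_\lambda(t,1)=s-\mu^2/2$, where $s\in\Z_p$ does not depend on $\mu$. Put $w=P(t)/a\in\Z_p^\times$. By \eqref{eq:pencil}, we need a point with $\mu y\ne0$ on the curve
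\[y^2=G(\mu),\qquad G(\mu)=w-(s-\mu^2/2)^2.\]
It suffices to find a smooth point modulo $p$. Such a point lifts to infinitely many $\Z_p$-points, and only finitely many of these have $\mu y=0$.

Since $G'(\mu)=2\mu(s-\mu^2/2)$ and $w$ is a unit, the only possible repeated root of $G$ modulo $p$ is $\mu=0$, and it occurs only when $w\equiv s^2$. If $w\not\equiv s^2$, the reduced curve is smooth of genus one, so its smooth projective model has an $\F_p$-point by Hasse's bound. This point is not at infinity, because the leading coefficient $-1/4$ of $G$ is not a square modulo $p$. If $w\equiv s^2$, then $s$ is a unit and $G(\mu)\equiv\mu^2(s-\mu^2/4)$. Write $s\equiv x_1^2+x_2^2$ with $x_1\not\equiv0$. Then $(\mu,y)=(2x_1,2x_1x_2)$ is a smooth point.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $a\equiv1\bmod4$. Under condition \textup{(i)} or \textup{(iii)} of Theorem \ref{thm:main}, some $t\in\Z_2$ is reachable from $\infty$. Under condition \textup{(ii)}, some $t\in\Z_2$ is reachable from $d$.
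\end{lemma}

\begin{proof}
By Hensel's lemma, a quadratic polynomial over $\Z_2$ with odd linear coefficient takes every value having the same parity as its constant term. In particular it takes one of the values $1$ and $4$. We use this in the first two cases.

\begin{case}[Condition (i)]
In \eqref{eq:infty}, $f_1$ is even and $f_3$ is odd. Choose $\lambda\in\Z_2$ with $Q_\lambda(1,0)\in\{1,4\}$. Then $Q_\lambda(t,1)$ has coefficients in $\Z_2$ and odd linear coefficient.
\end{case}

\begin{case}[Condition (ii)]
Use \eqref{eq:finite} with $r=d$. Here $F_0=P(d)\equiv1\bmod4$, $F_1=P'(d)\equiv d^2+d\equiv0\bmod2$, and $F_3=b+4ad$ is odd. Since $f_4\equiv1\bmod4$, one of $\lambda=0$ and $\lambda=2$ makes $f_4-\lambda^2\equiv1\bmod8$, so that $Q_\lambda(1,0)$ is a nonzero square. Again $Q_\lambda(r+z,1)$ has coefficients in $\Z_2$ and odd linear coefficient.
\end{case}

\begin{case}[Condition (iii)]
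Use \eqref{eq:infty} and write $f_1=4\beta$ with $\beta\in\Z_2$. For $\lambda\equiv-2\bmod8$ we have
\[f_3-f_1\lambda\equiv8\beta\bmod32,\qquad f_4-\lambda^2\equiv-4\bmod32.\]

If $\beta$ is odd, take $\lambda=f_2/2-2\beta^2-8k^2$ with $k\in\{1,2\}$. Then $\lambda\equiv-2\bmod8$, $Q_\lambda(1,0)=16k^2$, and
\[Q_\lambda(1,1)\equiv4(4k^2+2\beta-1)\bmod32.\]
For one of the two values of $k$ the bracket is $1\bmod8$, so $t=1$ is reachable.

If $\beta$ is even, take $\lambda=f_2/2-2\beta^2-2$. Then $\lambda\equiv-2\bmod8$, $Q_\lambda(1,0)=4$, and $16\mid Q_\lambda(1,1)$. Moreover
\[Q_\lambda(1+4s,1)=Q_\lambda(1,1)+32(ws+2s^2)\]
with $w$ odd. By Hensel's lemma $ws+2s^2$ takes every value in $\Z_2$. Hence $Q_\lambda(t,1)$ takes one of the values $16$ and $64$.\qedhere
\end{case}
\end{proof}

We can now deduce the first two theorems from Theorem \ref{thm:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
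The hypothesis on $a$ gives $a\in\E$ and $a\equiv1\bmod4$. Put $\U_p=n_0+q\Z_p$, which equals $\Z_p$ for $p\nmid q$. For $p\equiv1\bmod4$, the set $\U_p$ contains a reachable point by Lemma \ref{lem:odd}(a). For $p\equiv3\bmod4$ it contains a point reachable from $\infty$, by Lemma \ref{lem:odd}(c) if $p\mid q$, and by Lemma \ref{lem:odd}(b) with $(u,v)=(1,0)$ if $p\nmid q$. Lemma \ref{lem:two} handles $p=2$. Thus Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The polynomial
\[256P(x/4)=ax^4+4bx^3+16cx^2+64dx+256e\]
satisfies condition (iii). Apply Theorem \ref{thm:main} to it with the class $4n_0\bmod q$, and put $t=n/4$.
\end{proof}

\section{From local to global: proof of Theorem \ref{thm:criterion}}

\subsection{Choosing the point $r$}
To apply Proposition \ref{prop:key} we need a single rational $r$ that serves for all primes. We start from the following theorem.

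\begin{theorem}[Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer {\cite[Theorem 8.11]{CSS}}]\label{thm:css}
If $P$ is an irreducible quartic over $\Q$, then the rational points of the surface \eqref{eq:surface} satisfy the Hasse principle and weak approximation.
\end{theorem}

We also use weak approximation for conics. For a binary quadratic form $Q$ over $\Q$, let $W(Q)$ be the set of $t\in\Q$ for which $Q(t,1)$ is a nonzero square in $\Q$. Define $W_p(Q)\subseteq\Q_p$ in the same way.

\begin{lemma}\label{lem:conic}
If $Q$ represents a nonzero square over $\Q$, then $W(Q)$ is dense in $\prod_{p\in\Sigma}W_p(Q)$ for every finite set of primes $\Sigma$.
\end{lemma}

\begin{proof}
If $Q$ has discriminant zero, then it is the square of a rational linear form and the claim is clear. Otherwise $y^2=Q(X,Z)$ is a smooth conic with a rational point. It is then isomorphic to $\PP^1$, and so satisfies weak approximation.
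\end{proof}

A rational point of \eqref{eq:surface} is not quite enough for us, since $P(r)$ may be divisible by the square of an uncontrolled prime $p\equiv3\bmod4$. The next lemma removes such primes.

\begin{lemma}\label{lem:base}
Let $S_0$ be a finite set of primes containing all $p\le11$ and all $p\mid a\operatorname{disc}(P)$. Let $r_1\in\Q$ satisfy $P(r_1)\in\E(\Q)$. Then there is a rational number $r=u/v$ in lowest terms, as close as we wish to $r_1$ at each $p\in S_0$, such that
\begin{enumerate}[(a)]
\item $P(r)\in\E(\Q)$;
\item $F(u,v)$ has no prime factor $p\equiv3\bmod4$ outside $S_0$;
\item $aP(r)$ is not a square, and $P'(r)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:pencil} at the point $\infty$. There are infinitely many ways to write $P(r_1)/a=x_1^2+y_1^2$ over $\Q$, and each determines a $\lambda\in\Q$ with $C_\lambda(r_1,1)=x_1$. For all but finitely many $\lambda$, the polynomial $C_\lambda(x,1)$ is coprime to $P$. Fix a choice with this property and with $y_1\ne0$. Writing $C(x)=C_\lambda(x,1)$ and $Q(x)=Q_\lambda(x,1)$, we have
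\begin{equation}\label{eq:base}
P/a=C^2+Q,\qquad C(r_1)=x_1,\qquad Q(r_1)=y_1^2.
\end{equation}
Every $r\in W(Q_\lambda)$ satisfies (a), and $r_1$ lies in every $W_p(Q_\lambda)$. By Lemma \ref{lem:conic}, it is enough to show that (b) and (c) follow from requiring $r$ to lie in suitable nonempty open subsets of $W_p(Q_\lambda)$, for finitely many $p\notin S_0$.

For (b), let $p\equiv3\bmod4$ with $p\notin S_0$. Since $p\nmid a$, we have $p\mid F(u,v)$ exactly when $r$ lies in the closed set
\[\mathcal B_p=\{t\in\Z_p: P(t)\equiv0\bmod p\}.\]
If $t\in\mathcal B_p\cap W_p(Q_\lambda)$, then $C(t)^2+Q(t)$ is a sum of two squares that is divisible by $p$, and so $C(t)\equiv Q(t)\equiv0\bmod p$. As $C$ and $P$ are coprime, this is possible for only finitely many $p$. For each of these we must check that $W_p(Q_\lambda)\setminus\mathcal B_p$ is nonempty.

This is clear if $r_1\notin\mathcal B_p$, so suppose that $r_1\in\mathcal B_p$. Then $p$ divides $x_1$ and $y_1$. Hence $\lambda\in\Z_p$, and $C$ and $Q$ have coefficients in $\Z_p$. Differentiating \eqref{eq:base} and using $p\nmid\operatorname{disc}(P)$, we find
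\[Q(r_1)\equiv0,\qquad Q'(r_1)\equiv P'(r_1)/a\not\equiv0\bmod p.\]
The conic $y^2=Q_\lambda(X,Z)$ is therefore smooth modulo $p$. It has $p+1$ points over $\F_p$, of which at most four have $yZ=0$. So $Q(t)$ is a nonzero square for at least $(p-3)/2>4$ classes $t\bmod p$. One of these classes is not a root of $P$, and it is contained in $W_p(Q_\lambda)\setminus\mathcal B_p$.

For (c), take a prime $p\notin S_0$ that splits completely in the splitting field of $(x^2+1)P(x)$. Then $p\equiv1\bmod4$, and $P$ has a simple root $\theta\in\Q_p$. Since $Q(\theta)=-C(\theta)^2$ is a nonzero square, all points near $\theta$ lie in $W_p(Q_\lambda)$ and have $P'\ne0$. Among them is a nonempty open set on which $v_p(aP)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}, assuming Proposition \ref{prop:key}]
Let $S_0$ be as in Lemma \ref{lem:base}, enlarged to contain every $p$ with $\U_p\ne\Z_p$. For $p\in S_0$ with $p\not\equiv1\bmod4$, let $\mathcal V_p\subseteq\PP^1(\Q_p)$ be the set of points from which some point of $\U_p$ is reachable. This set is open and nonempty, and $P$ takes values in $\E(\Q_p)$ on $\mathcal V_p\cap\Q_p$.

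We claim that some $r_1\in\Q$ lies in all these $\mathcal V_p$ and has $P(r_1)\in\E(\Q)$. The surface \eqref{eq:surface} has points over every completion of $\Q$, since $P(t)/a$ is a square for large $t$. So for irreducible $P$ the claim follows from Theorem \ref{thm:css}. If $P$ is reducible, then each $\mathcal V_p$ contains $\infty$. Choose $\lambda\in\Q$ in \eqref{eq:infty} with $Q_\lambda(1,0)=1$. All sufficiently large elements of $\Q_p$ then lie in $W_p(Q_\lambda)\cap\mathcal V_p$. Lemma \ref{lem:conic} gives $r_1\in W(Q_\lambda)$ lying in every $\mathcal V_p$, and $P(r_1)\in\E(\Q)$ by \eqref{eq:pencil}.

Now take $r$ from Lemma \ref{lem:base}, so close to $r_1$ that it lies in every $\mathcal V_p$. Then each $\U_p$ contains a point reachable from $r$. For $p\equiv1\bmod4$ this is Lemma \ref{lem:odd}(a), for the other primes in $S_0$ it is the definition of $\mathcal V_p$, and for the remaining primes it is Lemma \ref{lem:odd}(b). Proposition \ref{prop:key} gives one integer $n$ as required. By Lemma \ref{lem:odd}(a), its hypotheses still hold after finitely many points are removed from $\U_5$, so there are infinitely many such $n$.
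\end{proof}

\subsection{Primes with prescribed generators}
For a real quadratic field $K$ we write $K_p=K\otimes\Q_p$ and $\OO_p=\OO_K\otimes\Z_p$, and we write $N$ for the norm. We need the following case of the Bombieri--Vinogradov theorem for Chebotarev classes.

\begin{theorem}[Murty and Murty \cite{MM}]\label{thm:mm}
Let $K'/\Q$ be a finite Galois extension with group $\Gamma$, and let $\mathcal C$ be a conjugacy class meeting an abelian subgroup of index $2$. Let $\mathcal P$ be the set of unramified primes whose Frobenius class is $\mathcal C$. Then for all $\varepsilon,A>0$,
\[\sum_{\substack{k\le Y^{1/2-\varepsilon}\\ \gcd(k,\operatorname{disc}K')=1}}\left|\#\{\ell\in\mathcal P:\ell\le Y,\ \ell\equiv1\bmod k\}-\frac{|\mathcal C|}{|\Gamma|}\frac{\operatorname{li}(Y)}{\phi(k)}\right|\ll_{K',\varepsilon,A}\frac{Y}{(\log Y)^A}.\]
\end{theorem}

It is important that the exponent $1/2$ does not depend on $K'$. This lets us fix the number of generators in the next lemma before we know the modulus. The proof follows Gupta and Murty \cite{GM}, and the count at its end goes back to Matthews \cite{Matthews}.

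\begin{lemma}\label{lem:prime}
Let $K$ be a real quadratic field, and let $\Sigma$ be a finite set of primes containing $2$ and the primes ramified in $K$. For $p\in\Sigma$ let $\rho_p\in K_p^\times$, and put
\[\Delta=\pm\prod_{p\in\Sigma}p^{v_p(N\rho_p)},\]
with either sign. Assume that $N\rho_p/\Delta\not\equiv1\bmod p$ for every odd $p\in\Sigma$. Let $m_1$ be a positive integer whose set of prime factors is $\Sigma$, and let $p_1,\dots,p_5$ be distinct primes. Then there are infinitely many primes $\ell$ with the following two properties.
\begin{enumerate}[(a)]
\item There is $\pi\in K$, integral outside $\Sigma$, such that $N\pi=\Delta\ell$ and $\pi\in\rho_p(1+m_1\OO_p)$ for all $p\in\Sigma$.
\item The subgroup of $\F_\ell^\times$ generated by $p_1,\dots,p_5$ has index a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By weak approximation, choose $\pi_0\in K^\times$ lying in $\rho_p(1+m_1\OO_p)$ for all $p\in\Sigma$ and with $N\pi_0/\Delta>0$. Write $(\pi_0)=\mathfrak a\mathfrak b$, where the fractional ideal $\mathfrak a$ is supported above $\Sigma$ and $\mathfrak b$ is prime to $\Sigma$. Then $\mathfrak a$ has norm $|\Delta|$.

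Suppose that $\mathfrak l$ is an ideal of prime norm $\ell\notin\Sigma$ in the narrow ray class of $\mathfrak b$ modulo $m_1$. Then $\mathfrak l=\xi\mathfrak b$, where $\xi$ is totally positive and lies in $1+m_1\OO_p$ for all $p\in\Sigma$. The element $\pi=\xi\pi_0$ satisfies (a). Also $\ell\equiv N\rho_p/\Delta\bmod p$ for $p\in\Sigma$, so no odd prime of $\Sigma$ divides $\ell-1$.

Let $K'$ be the narrow ray class field of $K$ modulo $m_1$. It is Galois over $\Q$, abelian over $K$, and unramified at all primes outside $\Sigma$. The primes $\ell$ just described are those outside $\Sigma$ whose Frobenius class in $\operatorname{Gal}(K'/\Q)$ contains the Artin symbol of $\mathfrak b$. Hence Theorem \ref{thm:mm} applies to them.

Sift the numbers $\ell-1$, for $\ell\le Y$, by the primes $p<Y^{1/5}$ outside $\Sigma$. This is a sieve problem of dimension one, with density $1/(p-1)$ at $p$ and level of distribution $Y^{9/20}$. Since $9/20>2/5$, the lower bound of the linear sieve \cite[Theorem 11.13 and \S12.1]{Opera} leaves $\gg Y/(\log Y)^2$ primes $\ell\le Y$. These satisfy (a), and every odd prime factor of $\ell-1$ is at least $Y^{1/5}$.

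Suppose that such a prime $\ell\notin\{p_1,\dots,p_5\}$ fails (b). Then $p_1,\dots,p_5$ generate a subgroup of order at most $Y^{4/5}$. By the pigeonhole principle, $\ell$ divides the numerator of $p_1^{k_1}\cdots p_5^{k_5}-1$ for some nonzero integer vector with all $|k_s|\le Y^{4/25}$. There are $O(Y^{4/5})$ such numerators. Each is nonzero and has $O(Y^{4/25})$ prime factors. So only $O(Y^{24/25})$ of our primes fail (b), and the lemma follows on letting $Y\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We use the notation of \eqref{eq:finite}. By hypothesis $f_1\ne0$, and $f_4=a/P(r)$ lies in $\E(\Q)$ and is not a square. Write $f_4=g^2+h^2$ with $g,h\in\Q$, and note that $h\neq0$.

\begin{step}[A parametrization]
Let $K=\Q(\sqrt{f_4})$ and $\omega=(g+\sqrt{f_4})/h$. Then $\omega$ has trace $2g/h$ and norm $-1$. For $\rho=x+y\omega$ in $K$ or $K_p$, define
\[H=x^2+y^2,\qquad L=g(x^2-y^2)-2hxy,\qquad M=h(x^2-y^2)+2gxy.\]
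With $i^2=-1$, we have
\begin{equation}\label{eq:forms}
L+iM=(g+ih)(x+iy)^2,\qquad L^2+M^2=f_4H^2,\qquad M=hN\rho.
\end{equation}
Define also the quartic forms
\[B=H\cdot(f_3H-f_1L),\qquad D=H\cdot\left(\left(f_2-\tfrac14f_1^2\right)H-2L\right).\]
The forms $B$ and $M$ are coprime. Indeed, at a nontrivial zero of $M$, which we may take to be real, we have $H\ne0$ and $L=\pm\sqrt{f_4}\,H$. Hence $B=H^2(f_3\mp f_1\sqrt{f_4})\neq0$ there.

If $H\ne0$ and $\lambda=L/H$, then \eqref{eq:finite} becomes
\begin{equation}\label{eq:conic}
H^2Q_\lambda(r+z,1)=M^2z^2+Bz+D.
\end{equation}
For a scalar $\alpha$ with $HM\alpha\ne0$, put
\begin{equation}\label{eq:z}
\nu=\frac{B-\alpha}{2M},\qquad z(\rho,\alpha)=\frac{\nu^2-D}{\alpha}.
\end{equation}
At $z=z(\rho,\alpha)$ the right side of \eqref{eq:conic} equals $(Mz+\nu)^2$, since the difference is $\alpha z+D-\nu^2$. By \eqref{eq:pencil},
\[P(r+z)=P(r)\left(C_\lambda(r+z,1)^2+\left(\frac{z(Mz+\nu)}{H}\right)^2\right).\]
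For $\rho\in K^\times$ and $\alpha\in\Q^\times$, this is a sum of two rational squares. It therefore suffices to find such $\rho$ and $\alpha$ with $r+z(\rho,\alpha)\in\U_p$ for every $p$. We note that
\begin{equation}\label{eq:scale}
z(2\rho,16\alpha)=z(\rho,\alpha).
\end{equation}
\end{step}

\begin{step}[Local data]
Let $S$ be a finite set of primes containing $2$, $3$ and every $p$ with $\U_p\ne\Z_p$, and let $\Z_S$ be the ring of $S$-integers. Take $S$ so large that $r,g,f_1,f_2,f_3\in\Z_S$ and $h,f_4\in\Z_S^\times$. Then $K$ is unramified outside $S$, and $\OO_p=\Z_p+\Z_p\omega$ for $p\notin S$.

Let $p\in S$. By hypothesis there are $z_p,\lambda,\mu,w\in\Q_p$ with
\[r+z_p\in\U_p,\qquad\lambda^2+\mu^2=f_4,\qquad Q_\lambda(r+z_p,1)=w^2,\qquad\mu w\ne0.\]
The element $(\lambda+i\mu)/(g+ih)$ of $\Q(i)\otimes\Q_p$ has norm $1$. By Hilbert's Theorem 90 it equals $(x+iy)^2/(x^2+y^2)$ for some $x,y\in\Q_p$ with $x^2+y^2\ne0$. Put $\rho_p=x+y\omega$. By \eqref{eq:forms}, at $\rho_p$ we have $L/H=\lambda$ and $M/H=\mu\ne0$, so $\rho_p\in K_p^\times$.

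Put $\nu_p=Hw-Mz_p$ and $\alpha_p=B-2M\nu_p$, with the forms evaluated at $\rho_p$. After changing the sign of $w$ if necessary, $\alpha_p\ne0$. By \eqref{eq:conic} we have $(Mz_p+\nu_p)^2=M^2z_p^2+Bz_p+D$, which says that $z_p=z(\rho_p,\alpha_p)$.

Now put
\[\Delta=\pm\prod_{p\in S}p^{v_p(N\rho_p)},\]
with the sign chosen so that $N\rho_3/\Delta\not\equiv1\bmod3$. For each $p\ge5$ in $S$ with $N\rho_p/\Delta\equiv1\bmod p$, replace $(\rho_p,\alpha_p)$ by $(2\rho_p,16\alpha_p)$. By \eqref{eq:scale} this does not change $z_p$, and it does not change $\Delta$. We then have
\begin{equation}\label{eq:notone}
N\rho_p/\Delta\not\equiv1\bmod p
\end{equation}
for all odd $p\in S$. By continuity there is a positive integer $m$, divisible by $4$ and having $S$ as its set of prime factors, such that for all $p\in S$,
\begin{equation}\label{eq:nbhd}
\rho\in\rho_p(1+m\OO_p),\quad\alpha\in\alpha_p(1+m\Z_p)\quad\Longrightarrow\quad r+z(\rho,\alpha)\in\U_p.
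\end{equation}
\end{step}

\begin{step}[Six auxiliary primes]
Let $\alpha_S=\pm\prod_{p\in S}p^{v_p(\alpha_p)}$, with the sign chosen so that $\alpha_2/\alpha_S\equiv1\bmod4$. By Dirichlet's theorem there is a prime $p_0\notin S$ with
\begin{equation}\label{eq:pzero}
\alpha_Sp_0\in\alpha_p(1+m\Z_p)\qquad\text{for all }p\in S.
\end{equation}
Our choice of sign gives $p_0\equiv1\bmod4$.

Next consider
\[\gamma=\frac{2(h+gi)}{h\Delta}\in\Q(i).\]
Its norm $\gamma\bar\gamma=4f_4/(h\Delta)^2$ is a positive rational nonsquare, and so is not a square in $\Q(i)$. Hence $\Q(i,\sqrt\gamma)$ is not normal over $\Q$. It follows that $\gamma$ is not a square in the abelian field $\Q(\zeta_m)$, which contains $i$. By Chebotarev's theorem, $\gamma$ is a quadratic nonresidue modulo infinitely many primes of degree one of $\Q(\zeta_m)$. We may therefore choose a prime $p_1\equiv1\bmod m$ with $p_1\ne p_0$, and a square root $\iota_1\in\Z_{p_1}$ of $-1$, such that $2(h+g\iota_1)/(h\Delta)$ is a nonresidue modulo $p_1$.

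Choose further primes $p_2,\dots,p_5\equiv1\bmod m$ so that $p_0,\dots,p_5$ are distinct. For $s\neq1$, let $\iota_s\in\Z_{p_s}$ be either square root of $-1$. For $0\le s\le5$ put
\[\rho_{p_s}=c_s(1+\iota_s\omega),\qquad c_s\in\{1,2\}.\]
Then
\begin{equation}\label{eq:aux}
H(\rho_{p_s})=0,\qquad\frac{N\rho_{p_s}}{\Delta}=c_s^2\,\frac{2(h+g\iota_s)}{h\Delta}.
\end{equation}
The last quantity is a $p_s$-adic unit, because $(h+g\iota_s)(h-g\iota_s)=f_4$. As $p_s\ge5$, we can choose $c_s$ so that \eqref{eq:notone} holds for $p=p_s$ as well.
\end{step}

\begin{step}[A unit and a large prime]
Let $\eta\in\OO_K$ be a unit of infinite order with $N\eta=1$ and $\eta\equiv1\bmod mp_0\cdots p_5$. Let $p$ be one of $p_0,\dots,p_5$. The logarithm is an isomorphism from $1+p\OO_p$ to $p\OO_p$, so $\eta^j$ is defined for all $j\in\Z_p$. Since $\log\eta$ is nonzero and has trace zero, the module $p\Z_p+\Z_p\log\eta$ has rank two, and so is open in $p\OO_p$. Therefore $\Z_p^\times\eta^{\Z_p}$ is an open subgroup of $\OO_p^\times$.

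Put $\Sigma=S\cup\{p_0,\dots,p_5\}$. Choose a multiple $m_1$ of $m$, having $\Sigma$ as its set of prime factors, such that $1+m_1\OO_p\subseteq\Z_p^\times\eta^{\Z_p}$ for $p=p_0,\dots,p_5$. The hypotheses of Lemma \ref{lem:prime} hold with our $\Delta$, because each $N\rho_{p_s}$ is a $p_s$-adic unit. Let $\ell$ and $\pi$ be given by that lemma, with $\ell\notin\Sigma$ so large that the resultant of $B$ and $M$ is an $\ell$-adic unit. We record four facts.
\begin{enumerate}[(1)]
\item The prime $\ell$ splits in $K$, since $N\pi=\Delta\ell$. By \eqref{eq:notone}, $\ell-1$ is coprime to $p_0\cdots p_5$.
\item For $0\le s\le5$ there is $j_s\in\Z_{p_s}$ with $H(\pi\eta^{j_s})=0$. Indeed, by the choice of $m_1$, some $\pi\eta^{j_s}$ is a scalar multiple of $\rho_{p_s}$, and \eqref{eq:aux} applies.
\item The primes $p_1,\dots,p_5$ generate $\F_\ell^\times$. By \eqref{eq:aux}, $\ell$ is a nonresidue modulo $p_1$. Since $p_1\equiv1\bmod4$, quadratic reciprocity shows that $p_1$ is a nonresidue modulo $\ell$. The index of the subgroup generated is thus odd, and it is also a power of $2$.
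\item We have $B(\pi)\not\equiv0\bmod\ell$. Indeed, $\ell$ divides $M(\pi)=h\Delta\ell$ exactly once, so $\pi$ is a nontrivial zero of $M$ modulo $\ell$, and $\ell$ does not divide the resultant.
\end{enumerate}
\end{step}

\begin{step}[The integer $n$]
By (3) and (4) there are integers $k_1,\dots,k_5\ge0$ such that
\[\alpha:=\alpha_S\,p_0\,p_1^{k_1}\cdots p_5^{k_5}\equiv B(\pi)\bmod\ell.\]
Put $k_0=1$. By (1) and the Chinese Remainder Theorem there is an integer $j$ with
\[j\equiv0\bmod(\ell-1),\qquad j\equiv j_s\bmod p_s^{k_s}\quad(0\le s\le5).\]
Put $\rho=\pi\eta^j$ and $n=r+z(\rho,\alpha)$.

We first show that $n\in\Z_S$. The coordinates of $\rho$ lie in $\Z_S$, and $2M(\rho)=2h\Delta\ell$ is $\ell$ times a unit of $\Z_S$. Since $\ell$ splits, $\eta^j\equiv1\bmod\ell$, and so
\[B(\rho)\equiv B(\pi)\equiv\alpha\bmod\ell.\]
For each $s$ we have $\rho\equiv\pi\eta^{j_s}\bmod p_s^{k_s}\OO_{p_s}$, so (2) gives $H(\rho)\equiv0\bmod p_s^{k_s}$. Thus $\alpha$ divides $H(\rho)$ in $\Z_S$, and therefore it divides $B(\rho)$ and $D(\rho)$. It follows that $B(\rho)-\alpha$ is divisible by both of the coprime elements $\ell$ and $\alpha$. In \eqref{eq:z} we then have $\nu\in\alpha\Z_S$, and $z(\rho,\alpha)=(\nu^2-D(\rho))/\alpha\in\Z_S$. So $n\in\Z_p=\U_p$ for every $p\notin S$.

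Finally let $p\in S$. Then $\rho\in\rho_p(1+m\OO_p)$, because $\pi$ lies in this set and $\eta\equiv1\bmod m$. Also $\alpha\in\alpha_p(1+m\Z_p)$, by \eqref{eq:pzero} and the congruences $p_1,\dots,p_5\equiv1\bmod m$. By \eqref{eq:nbhd}, $n\in\U_p\subseteq\Z_p$.

Hence $n$ is an integer lying in every $\U_p$. By Step 1, the integer $P(n)$ is a sum of two rational squares, and so $P(n)\in\E$. \qed
\end{step}

\end{document}
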